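\documentclass[aps,prc,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact sum rules for the orbital angular momentum of the proton from intrinsic quark--antiquark pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two sum rules are derived for the quark orbital angular momentum $L_q$ of the proton in constituent models with $^3P_0$ pair creation.
If the five-quark Hamiltonian has only central forces, which do not act on the spin or flavor of the antiquark, $L_q$ is exactly $-2$ times the antiquark polarization.
If it is also symmetric under the exchange of spin and isospin, the light pairs give exactly $\frac23 I_a$, with $I_a=\bar d-\bar u$.
Both rules hold for any number of pairs in Hamiltonians with antiquark pseudospin symmetry.
The relation $L_q\simeq\frac43 I_a$ reported for the extended chiral constituent quark model is traced to an omitted angular momentum coupling.
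With that coupling restored, the model gives $L_q=0.077\pm0.008$ instead of $0.158\pm0.014$, and $L_u-L_d$ becomes negative, as it is in lattice QCD.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Polarized deep inelastic scattering showed in 1988~\cite{EMC} that the quark spins supply only a part of the proton spin. In Ji's decomposition~\cite{Ji},
\begin{equation}
\tfrac12=\tfrac12\Delta\Sigma+L_q+J_g\,,
\end{equation}
the remainder is shared between the quark orbital angular momentum (OAM) $L_q$ and the gluons. A second departure from the three-quark picture is the excess of $\bar d$ over $\bar u$ in the sea, for which the E866/NuSea Collaboration found~\cite{Towell}
\begin{equation}
I_a=\bar d-\bar u=0.118\pm0.012\,.
\label{Ia}
\end{equation}
Intrinsic $uudq\bar q$ components~\cite{Brodsky} produce both effects, because parity forces them to be orbitally excited. One therefore expects a relation between $L_q$ and $I_a$.

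In the pion-cloud picture, Garvey~\cite{Garvey} obtained $L_q=I_a$. Bijker and Santopinto~\cite{Bijker} found $L_q=0.162$ in the unquenched quark model, whose intermediate states are baryon--meson pairs. Emission of Goldstone bosons by individual quarks~\cite{Eichten} leads to $L_q=\frac32I_a$. These relations were confronted with parton distributions in Ref.~\cite{Nocera}.

An and Saghai~\cite{AS19} treated compact five-quark states in the extended chiral constituent quark model (E$\chi$CQM)~\cite{AS12}. They reported $L_q=0.158\pm0.014$ and observed that this number is close to $\frac43I_a$. When the four quarks have spin 1, that spin and the orbital momentum can couple to $K=0$ or $K=1$, and their calculation retains $K=0$. Wang, Li, An and Xie~\cite{Wang} later studied $K=0$ and $K=1$ as alternatives, neglecting off-diagonal matrix elements. Their singlet axial charges, $0.685$ and $0.465$, correspond to $L_q=0.158$ and $0.268$.

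Complete five-quark bases were used numerically by Miesch, Shuryak and Zahed~\cite{Miesch} and by He {\it et al.}~\cite{He}, with a pion-like vertex and color-spin forces added to the $^3P_0$ mechanism. In lattice QCD, Alexandrou {\it et al.}~\cite{ETMC} have recently reached the continuum limit at the physical pion mass, with $L_q=0.108(37)(24)$ and a negative $L_u-L_d$.

The present work shows that the $^3P_0$ vertex fixes the superposition of $K=0$ and $K=1$, and that the problem then has an exact answer. We derive
\begin{equation}
L_q=-2\sum_f\Delta\bar f\,,\qquad L^{\ell}=\tfrac23\,I_a\,,
\label{main}
\end{equation}
where $\Delta\bar f$ is twice the spin carried by antiquarks of flavor $f$ in the proton rest frame, and $L^\ell$ is the OAM of the components with a light pair. The relations follow from symmetry conditions stated below, and do not depend on the strength of the vertex, the confining potential or the radial wave functions. We have not found them in the literature.

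Two of the tools are borrowed. Spin--isospin exchange has been studied as a symmetry of the nucleon and of nuclear forces~\cite{Lee}. The pseudospin transformation comes from nuclear physics and the Dirac equation~\cite{Bell,Blokhin,Ginocchio}. In addition, the spin factors that appear are those of the lower component of a bag-model quark~\cite{Myhrer}, and a link between the polarized and unpolarized sea is known from Pauli blocking in the bag~\cite{Cao}.

Section~\ref{theo} derives the sum rules, first for one pair and then for any number, and solves the light sector of the E$\chi$CQM in closed form. Section~\ref{num} gives the numerical values and compares them with other approaches. Section~\ref{sumcon} concludes.

\section{Theoretical Frame}
\label{theo}

The proton at rest, with spin projection $+\frac12$, is written as
\begin{equation}
|p\rangle=\frac{1}{\sqrt{\mathcal N}}\Big(|\psi_3\rangle+G\,T|\psi_3\rangle\Big)\,,\qquad G=(M_p-H_5)^{-1}\,.
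\label{wf}
\end{equation}
Here $\psi_3$ is the usual three-quark state, with $L=0$ and a symmetric spin-flavor wave function, and $H_5$ is the five-quark Hamiltonian. Equation~(\ref{wf}) is the five-quark row of the coupled Schr\"odinger equation, so it does not require $T$ to be weak. The $^3P_0$ operator~\cite{LeYaouanc} is
\begin{equation}
T=\sum_{\alpha,f}T_{\alpha f}\,,\qquad
T_{\alpha f}=\sum_{\beta,c}\int d^3k\,\gamma_f(k)\,b^\dagger_{\alpha fc}(\bm k)\,(\bm\sigma\cdot\bm k)_{\alpha\beta}\,d^\dagger_{\beta fc}(-\bm k)\,.
\label{T}
\end{equation}
The form factors $\gamma_f$ are arbitrary, with $\gamma_u=\gamma_d$. The index $c$ is color, $\alpha=\uparrow,\downarrow$ is the spin of the created quark, and $d^\dagger_\beta$ creates an antiquark with spin opposite to $\beta$.

Let $\bm L$ be the total OAM, $\bm S_4$ and $\bm I_4$ the spin and isospin of the four quarks, and $\bar{\bm s}$ the antiquark spin. Let $W$ exchange the spin and isospin of each light quark, that is, $u\!\downarrow\;\leftrightarrow d\!\uparrow$. The state $\psi_3$ is invariant under $W$, since it is the symmetrized form of $u\!\uparrow u\!\uparrow d\!\downarrow-\,u\!\uparrow u\!\downarrow d\!\uparrow$. We use two conditions.
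\begin{itemize}
\item[(A)] $H_5$ commutes separately with $\bm L$, $\bm S_4$, $\bar{\bm s}$, $\bm I_4$ and the antiquark isospin, and it conserves the antiquark flavor.
\item[(B)] On states with a light pair, $H_5$ also commutes with $W$.
\end{itemize}

In the E$\chi$CQM, $H_5$ consists of a spin-independent part and a Goldstone-boson exchange~\cite{Glozman} that acts between quarks only~\cite{AS12}. For light quarks the latter is
\begin{equation}
H_h=-\sum_{i<j\le4}V(r_{ij})\,h_{ij}\,,\qquad h_{ij}=\bm\sigma_i\cdot\bm\sigma_j\left(\bm\tau_i\cdot\bm\tau_j+\tfrac13\right).
\label{hyp}
\end{equation}
Condition (A) holds exactly for all flavors, whether $H_h$ is diagonalized or replaced by its diagonal elements as in Refs.~\cite{AS19,AS12,Wang}. Condition (B) is violated only by the $\eta$-exchange term $\frac13$.

The basic observation concerns the angular momentum
\begin{equation}
\bm j=\bm L+\bar{\bm s}\,.
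\end{equation}
Under $\bm L$, the operator $T_{\alpha f}$ is a vector. Under $\bm j$, it is a spinor with $j_z$ opposite to $\alpha$, because $T$ is a scalar and $\bm j$ does not rotate the quark spin. The state $\psi_3$ has $L=j=0$. Hence $T_{\alpha f}\psi_3$ has $L=1$ and $j=\frac12$. By (A) the same is true of $\chi_{\alpha f}=GT_{\alpha f}\psi_3$. Within $L=1$, $j=\frac12$, the projection theorem gives
\begin{equation}
\bm L\to\tfrac43\,\bm j\,,\qquad \bar{\bm s}\to-\tfrac13\,\bm j\,.
\label{proj}
\end{equation}

Two different $\chi_{\alpha f}$ differ in $j_z$ or in the antiquark flavor. They are therefore orthogonal, and are not connected by $L_z$ or $\bar s_z$. Put $n_{\alpha f}=\|\chi_{\alpha f}\|^2/\mathcal N$, and let $L^{(f)}$ be the OAM of the whole component that contains an antiquark of flavor $f$. Then
\begin{equation}
\bar f=n_{\uparrow f}+n_{\downarrow f}\,,\qquad
L^{(f)}=\tfrac23\,(n_{\downarrow f}-n_{\uparrow f})=-2\,\Delta\bar f\,.
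\label{rule1}
\end{equation}
Summing over $f$ proves the first rule in Eq.~(\ref{main}) under condition (A).

For $L^\ell=L^{(u)}+L^{(d)}$, Eq.~(\ref{rule1}) yields
\begin{equation}
L^\ell=\tfrac23\,I_a+\tfrac43\,(n_{\downarrow u}-n_{\uparrow d})\,.
\end{equation}
Now apply three operations to $T_{\downarrow u}\psi_3$: lower $j_z$ from $\frac12$ to $-\frac12$, relabel the antiquark $\bar u\to\bar d$, and act with $W$. The result is $T_{\uparrow d}\psi_3$, up to a sign. Each operation preserves the norm of the states involved, and under (A) and (B) each commutes with $G$. Thus $n_{\downarrow u}=n_{\uparrow d}$, which proves the second rule, $L^\ell=\frac23I_a$.

When (B) is broken, the correction is also known exactly. Since $\bm S_4$ and $\bm j$ couple to $J=\frac12$, only $S_4=0$ and $1$ occur, with $\langle2j_z\rangle=1$ and $-\frac13$. Likewise, for a light pair, $I_4=0$ and $1$ contribute $1$ and $-\frac13$ to $\bar d-\bar u$. The operators concerned do not change $S_4$ or $I_4$. With $\mathcal P_{SI}$ the probability of a light pair with $(S_4,I_4)=(S,I)$,
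\begin{align}
L^\ell&=\tfrac23(\mathcal P_{00}+\mathcal P_{01})-\tfrac29(\mathcal P_{10}+\mathcal P_{11})\,,\label{LP}\\
I_a&=\mathcal P_{00}+\mathcal P_{10}-\tfrac13(\mathcal P_{01}+\mathcal P_{11})\,.\label{IP}
\end{align}
For a strange pair, with probabilities $\mathcal P^s_S$, the same argument gives $L^{(s)}=\frac23\mathcal P^s_0-\frac29\mathcal P^s_1$, and similarly for charm. Under (A) alone, therefore,
\begin{equation}
L_q=\tfrac23\,I_a+\tfrac89\,(\mathcal P_{01}-\mathcal P_{10})+\sum_{f=s,c}\left(\tfrac23\mathcal P^f_0-\tfrac29\mathcal P^f_1\right).
\label{master}
\end{equation}

We can now locate the difference from Refs.~\cite{AS19,Wang}, which work with $\bm K=\bm L+\bm S_4$. For $S_4=1$, the antiquark polarization $2\bar s_z$ is diagonal in $K$, and equals $1$ for $K=0$ and $-\frac13$ for $K=1$. In the state with $j=\frac12$ it equals $\frac19$, by Eq.~(\ref{proj}). This fixes the weights, and the phases can be chosen so that
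\begin{equation}
|S_4=1,\,j=\tfrac12\rangle=\sqrt{\tfrac13}\,|K=0\rangle+\sqrt{\tfrac23}\,|K=1\rangle\,,\qquad
L_z=\frac13\begin{pmatrix}0&-\sqrt2\\-\sqrt2&1\end{pmatrix}.
\label{K}
\end{equation}
The diagonal elements of $L_z$ follow from the projection theorem, and the off-diagonal one from $\langle L_z\rangle=-\frac29$.

Reference~\cite{AS19} selects $K=0$ as the state of lower energy. By (A), however, $K=0$ and $K=1$ are degenerate in the model. Keeping $K=0$ discards two thirds of every $S_4=1$ configuration and replaces its OAM, $-\frac29$, by zero. Keeping $K=1$ gives $+\frac13$.

A simple limit shows that neither choice is admissible. Take a strange pair and let all five-quark energies be equal. The component is then a product of the nucleon and a $J=0$ pair, so its OAM must vanish. Equation~(\ref{master}) agrees, because $\mathcal P^s_1=3\mathcal P^s_0$. The $K=0$ truncation instead gives an OAM of $\frac13$ per unit probability.

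We next remove the restriction to one pair. Define
\begin{equation}
\tilde d^{\,\dagger}_{\alpha fc}(\bm k)=\sum_\beta(\bm\sigma\cdot\hat{\bm k})_{\alpha\beta}\,d^\dagger_{\beta fc}(-\bm k)\,,\qquad
T=\sum_{\alpha,f,c}\int d^3k\,k\,\gamma_f(k)\,b^\dagger_{\alpha fc}(\bm k)\,\tilde d^{\,\dagger}_{\alpha fc}(\bm k)\,.
\end{equation}
This transformation is unitary, and the index $\alpha$ of $\tilde d$ is the pseudospin~\cite{Blokhin,Ginocchio}. Let $\tilde{\bm s}$ be the summed pseudospin of the antiquarks, and $\tilde{\bm S}$ the sum of $\tilde{\bm s}$ and the quark spins. Then $\tilde{\bm L}=\bm J-\tilde{\bm S}$ rotates all momenta at fixed $\alpha$. Let $\tilde W$ exchange the labels $(\downarrow,u)$ and $(\uparrow,d)$ on both $b$ and $\tilde d$. The operator $T$ commutes with $\tilde{\bm L}$, $\tilde{\bm S}$, $\tilde W$ and the total isospin $\bm I$. For a Hamiltonian $H$ on the full Fock space, we replace (A) and (B) by the following conditions.
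\begin{itemize}
\item[(C)] $H$ commutes with $\tilde{\bm L}$, $\tilde{\bm S}$ and $\bm I$, and the nucleon is a level with $J=I=\frac12$ and no further degeneracy.
\item[(D)] $H$ also commutes with $\tilde W$.
\end{itemize}

Under (C), the two proton states carry a representation of $\tilde{\bm L}$ and $\tilde{\bm S}$. Since $\tilde L$ is an integer, they have $\tilde L=0$ and $\tilde S=\frac12$. The true spin of an antiquark is obtained from its pseudospin through
\begin{equation}
(\bm\sigma\cdot\hat{\bm k})\,\bm\sigma\,(\bm\sigma\cdot\hat{\bm k})=-\tfrac13\,\bm\sigma+2\left[\hat{\bm k}\,(\hat{\bm k}\cdot\bm\sigma)-\tfrac13\,\bm\sigma\right].
\end{equation}
The bracket has rank two under $\tilde{\bm L}$, so its expectation value vanishes. The summed antiquark spin is thus $\langle\bar s_z\rangle=-\frac13\langle\tilde s_z\rangle$. Since $J_z=\tilde S_z=\frac12$,
\begin{equation}
L_q=\langle\tilde s_z-\bar s_z\rangle=\tfrac43\langle\tilde s_z\rangle=-2\sum_f\Delta\bar f\,.
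\label{all1}
\end{equation}

Under (D), $\tilde W$ maps the nucleon level to itself and interchanges $\bm I$ with $\tilde{\bm S}^\ell$, the light-flavor part of $\tilde{\bm S}$. These two commuting spins $\frac12$ act irreducibly on the four nucleon states. The heavy-flavor part $\tilde{\bm S}-\tilde{\bm S}^\ell$ commutes with both, and so it vanishes on the level. The heavy antiquarks then contribute nothing to $\langle\tilde s_z\rangle$, because their pseudospin is a vector under $\tilde{\bm S}-\tilde{\bm S}^\ell$.

The spin-up proton is the only state of the level with $I_z=\tilde S^\ell_z=\frac12$, so it is an eigenstate of $\tilde W$. As $\tilde W$ turns the pseudospin of the light antiquarks into their isospin, $\langle\tilde s_z\rangle=\frac12I_a$. Equation~(\ref{all1}) becomes
\begin{equation}
L_q=\tfrac23\,I_a\qquad\text{for any number of pairs.}
\label{all2}
\end{equation}

The symmetries in (C) and (D) are realized by local interactions. The upper components of a Dirac field are $\psi_+(\bm k)=\cos\theta_k\,b(\bm k)-\sin\theta_k\,\tilde d^{\,\dagger}(\bm k)$, with $\tan2\theta_k=k/m$. Any central force between color densities of $\psi_+$, or between the densities $\psi_+^\dagger\sigma^i\tau^a\psi_+$, therefore has these symmetries, including all its pair-creating terms. For spin-independent couplings this is the case of equal scalar and vector potentials of Ref.~\cite{Bell}. The antiquark potential of the E$\chi$CQM conserves spin rather than pseudospin, so that model is covered by Eq.~(\ref{master}) and not by Eq.~(\ref{all2}).

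It remains to evaluate the $\mathcal P_{SI}$ in the E$\chi$CQM, which keeps the lowest oscillator $P$ shell. A state of this shell with $j=\frac12$ is
\begin{equation}
\Psi=\sum_{k=1}^5(\bm\sigma_5\cdot\bm p_k)\,\varphi_0\,v_k\,,\qquad \sum_kv_k=0\,.
\label{shell}
\end{equation}
Here $\varphi_0$ is the oscillator ground state and particle 5 is the antiquark. The $v_k$ are color-spin-flavor vectors, in which the antiquark spin index stands for $j$, and $\|\Psi\|^2\propto\sum_k\|v_k\|^2$.

Let $P^C_{ij}$, $P^S_{ij}$, $P^F_{ij}$ and $P^X_{ij}$ exchange color, spin, flavor and position. Put $P^{FS}=P^FP^S$ and $P=P^CP^{FS}$. The Pauli principle requires $x\equiv v_4$ to be antisymmetric in quarks 1, 2, 3, with $v_i=-P_{i4}\,x$ for $i\le3$. Then $v_5=-4\mathcal Ax$, where $\mathcal A=\frac14(1-\sum_{i\le3}P_{i4})$ is the four-quark antisymmetrizer. Up to a common factor,
\begin{equation}
\|\Psi\|^2=\|x\|^2+4\|\mathcal Ax\|^2\,.
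\label{norm}
\end{equation}
The two terms are the weights for the excitation to be on a quark and on the antiquark. The parts $\mathcal Ax$ and $(1-\mathcal A)x$ have orbital symmetry $[4]_X$ and $[31]_X$, respectively.

The created pair is odd under $\bm p_4\leftrightarrow\bm p_5$, so its projection on the shell is proportional to $(\bm p_4-\bm p_5)\varphi_0$. Thus $T\psi_3$ corresponds to $x=\phi$, the product of a nucleon $(123)$ and a pair $(45)$ that is a singlet in color, isospin and spin indices. We normalize $\|\phi\|^2=16$. The part of $\phi$ with given $(S_4,I_4)$ then has squared norm $(2S_4+1)(2I_4+1)$.

Only the spin-flavor symmetries $[4]_{FS}$ and $[31]_{FS}$ occur in $\phi$, and $\sum_{i\le3}P^{FS}_{i4}$ equals $3$ and $-1$ on them. Its mean value in $\phi$ is $\frac34$, so the $[4]_{FS}$ part has squared norm 7. The sector $(0,0)$ is pure $[4]_{FS}$, while $(0,1)$ and $(1,0)$ are pure $[31]_{FS}$. Hence $(1,1)$ splits as $6+3$. In terms of the three-quark core, its two states are
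\begin{equation}
|[4]_{FS}\rangle=\sqrt{\tfrac23}\,|N\rangle+\sqrt{\tfrac13}\,|\Delta\rangle\,,\qquad
|[31]_{FS}\rangle=\sqrt{\tfrac13}\,|N\rangle-\sqrt{\tfrac23}\,|\Delta\rangle\,.
\label{core}
\end{equation}

For a color-singlet core $\langle P^C_{i4}\rangle=\frac13$, so $\langle\mathcal A\rangle=0$ on the $[4]_{FS}$ parts and $\frac13$ on the $[31]_{FS}$ parts. By Eq.~(\ref{norm}), each $[31]_{FS}$ part, of squared norm 3, gives weight 2 to $[31]_X$ and weight 5 to $[4]_X$. These are the squared couplings $w_i$ in Table~\ref{conf}.

For the energies we follow the diagonal prescription of Ref.~\cite{AS12}. With $V_0$ and $V_1$ the $S$- and $P$-wave matrix elements of $V$,
\begin{equation}
D_i\equiv E_i-M_p=E_0-M_p-V_0\,h_i-(V_1-V_0)\,Y_i\,,
\end{equation}
where $h_i=\langle\sum h_{kl}\rangle$ and $Y_i=\frac12\langle\sum h_{kl}(1-P^X_{kl})\rangle$, summed over the six quark pairs. Since $h_{kl}=4P^{FS}_{kl}-\frac43P^S_{kl}-2P^F_{kl}+\frac23$,
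\begin{equation}
h_i=4C_{FS}-\tfrac43C_S-2C_F+4\,.
\end{equation}
Here $C$ is the sum of all transpositions, equal to 6, 2 and 0 on $[4]$, $[31]$ and $[22]$.

One has $Y_i=0$ for $[4]_X$. For $[31]_X[4]_{FS}$, $\langle P^X_{kl}\rangle=\frac13$ gives $Y_i=h_i/3$. For $[31]_X[31]_{FS}$, take for $x$ the normalized $[31]_{FS}$ part of $\phi$. Its $[4]_X$ piece does not contribute, and its $[31]_X$ piece has weight $\frac23$. Using $v_4-v_k=(1+P_{k4})x$, we get
\begin{equation}
Y_i=\tfrac34\sum_{k\le3}\left\langle h_{k4}\left(1+\tfrac13P^{FS}_{k4}\right)\right\rangle=\tfrac43-\tfrac32c_S-\tfrac{11}6c_F\,,\qquad
c_{S,F}=\Big\langle\sum_{k\le3}P^{S,F}_{k4}\Big\rangle .
\end{equation}
Each $c$ is the four-quark value of $C$ minus its value in the core, which is 0 for $N$ and 3 for $\Delta$. With Eq.~(\ref{core}), $(c_S,c_F)=(0,2)$, $(2,0)$ and $(0,0)$ in the sectors $(0,1)$, $(1,0)$ and $(1,1)$. The probabilities are then
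\begin{equation}
\mathcal P_i=r_i\,\mathcal P_1\,,\qquad r_i=w_i\,g_i^2\,,\qquad g_i=D_1/D_i\,.
\label{prob}
\end{equation}

Finally, we separate the OAM carried by $u+\bar u$ from that carried by $d+\bar d$. In expectation values, the OAM of particle $k$ about the center of mass acts as $\frac43\bm j$ on the $k$th term of Eq.~(\ref{shell}) and as zero on the others. For the light pairs this gives
\begin{equation}
L_u-L_d=\tfrac23\,\mathcal P_1\Big[\langle x|2j_z\tau_{4z}|x\rangle+\tfrac4{15}(r_{12}+r_{15})-\tfrac4{45}\,r_{16}\Big]\,,
\label{iso}
\end{equation}
where $x$ is $\phi$ with each configuration multiplied by $g_i$. The last two terms come from the antiquark, which is excited with probability $\frac45$ in the $[4]_X$ states.

For a $[31]_{FS}$ part $\phi'$, the component of $\mathcal A\phi'$ with a color-singlet core is $\frac13\phi'$, and the rest has squared norm $\frac29\|\phi'\|^2$. The singlet-core part of $x$ therefore involves the averages
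\begin{equation}
\bar g_{01}=\frac{2g_3+g_{12}}3\,,\quad \bar g_{10}=\frac{2g_8+g_{15}}3\,,\quad \bar g_{11}=\frac{2g_9+g_{16}}3\,,\quad g_N=\frac{2g_5+\bar g_{11}}3\,.
\end{equation}
Its amplitudes with an $N$ core are $1$, $\sqrt3\,\bar g_{01}$, $\sqrt3\,\bar g_{10}$ and $3g_N$ in the sectors $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$. The amplitude with a $\Delta$ core is $\sqrt2\,(g_5-\bar g_{11})$.

The operator $\tau_{4z}$ does not change the core. For an $N$ core its diagonal elements are $0$ for $I_4=0$ and $\frac23$ for $I_4=1$. The off-diagonal element is $-1/\sqrt3$, because $\langle\tau_{4z}\rangle=0$ in an isoscalar pair. For a $\Delta$ core it equals $-\frac13$. Hence
\begin{equation}
\langle x|2j_z\tau_{4z}|x\rangle=2\bar g_{01}(\bar g_{01}-1)-2g_N(g_N-\bar g_{10})+\tfrac29(g_5-\bar g_{11})^2+\epsilon\,.
\label{tau}
\end{equation}
The octet-core remainder is bounded by its squared norm,
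\begin{equation}
|\epsilon|\le\tfrac23\left[(g_3-g_{12})^2+(g_8-g_{15})^2+(g_9-g_{16})^2\right].
\end{equation}

\section{Numerical results and discussion}
\label{num}

All numbers below follow by arithmetic from the preceding formulas and from published inputs. We keep the parameters of Ref.~\cite{AS12}: $E_0=2127$~MeV, $V_0=29$~MeV and $V_1=45$~MeV, with $M_p=938$~MeV. As there, the strength of the vertex is fixed by Eq.~(\ref{Ia}). The results for the eight light configurations are listed in Table~\ref{conf}.

\begin{table}[t]
\caption{Configurations with a light pair, numbered as in Ref.~\cite{AS19}. $D_i$ is in MeV and the probabilities are in percent. The column ``$K=0$'' is $14.62\,r_i$, divided by 3 when $S_4=1$. The published values are from Ref.~\cite{AS19} for $S_4=0$ and from Set I of Ref.~\cite{Wang} for $S_4=1$.}
\label{conf}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
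$i$ & Symmetry & $(S_4,I_4)$ & $w_i$ & $h_i$ & $Y_i$ & $D_i$ & $r_i$ & $\mathcal P_i$ & $K=0$ & Published\\
\hline
1 & $[31]_X[4]_{FS}$ & $(0,0)$ & 1 & 28 & $28/3$ & 227.7 & 1 & 17.29 & 14.62 & 14.62(1.21)\\
3 & $[31]_X[31]_{FS}$ & $(0,1)$ & 2 & 8 & $-7/3$ & 994.3 & 0.1048 & 1.81 & 1.53 & 1.65(14)\\
12 & $[4]_X[31]_{FS}$ & $(0,1)$ & 5 & 8 & 0 & 957.0 & 0.2830 & 4.89 & 4.14 & 4.14(37)\\
8 & $[31]_X[31]_{FS}$ & $(1,0)$ & 2 & $28/3$ & $-5/3$ & 945.0 & 0.1161 & 2.01 & 0.57 & 0.6(1)\\
15 & $[4]_X[31]_{FS}$ & $(1,0)$ & 5 & $28/3$ & 0 & 918.3 & 0.3073 & 5.31 & 1.50 & 1.5(2)\\
5 & $[31]_X[4]_{FS}$ & $(1,1)$ & 6 & $64/3$ & $64/9$ & 456.6 & 1.4920 & 25.80 & 7.27 & 7.3(7)\\
9 & $[31]_X[31]_{FS}$ & $(1,1)$ & 2 & $16/3$ & $4/3$ & 1013.0 & 0.1010 & 1.75 & 0.49 & 0.5(1)\\
16 & $[4]_X[31]_{FS}$ & $(1,1)$ & 5 & $16/3$ & 0 & 1034.3 & 0.2422 & 4.19 & 1.18 & 1.2(1)\\
\end{tabular}
\end{ruledtabular}
\end{table}

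The last two columns test the calculation. When the $K=1$ states are deleted, Eq.~(\ref{prob}) reproduces the published probabilities to their quoted digits, except for a difference of $0.12$ percentage points at $i=3$. Set II of Ref.~\cite{Wang} gives a second test. There the $S_4=1$ probabilities, relative to $\mathcal P_1$, are twice those of Set I, as Eq.~(\ref{K}) requires.

With both couplings included, Eq.~(\ref{IP}) reads $I_a=0.6824\,\mathcal P_1$, so that
\begin{equation}
\mathcal P_{00}=0.1729\,,\quad \mathcal P_{01}=0.0671\,,\quad \mathcal P_{10}=0.0732\,,\quad \mathcal P_{11}=0.3174\,.
\end{equation}

For strange pairs, the published probabilities sum to $3.10\%$ for $S_4=0$~\cite{AS19} and $2.6\%$ for $S_4=1$, $K=0$~\cite{Wang}. We rescale both by $17.29/14.62=1.183$ and multiply the second by 3, following Eq.~(\ref{K}). This gives $\mathcal P^s_0=0.037$ and $\mathcal P^s_1=0.092$. Charm is omitted: its $S_4=0$ states add only $0.002$ to $L_q$, and its $S_4=1$ states enter with the opposite sign.

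The three terms of Eq.~(\ref{master}) are then $0.0787$, $-0.0055$ and $0.004$, and
\begin{equation}
L_q=0.077\pm0.008=0.65\,I_a\,.
\label{result}
\end{equation}
The uncertainty is that of $I_a$ and does not include model dependence. The $\eta$-exchange and strangeness terms each change the symmetric value $\frac23I_a$ by about $7\%$ or less. Only these two corrections depend on the parameters and on the diagonal prescription. Because of the interference in Eq.~(\ref{K}), the result lies outside the interval spanned by the two earlier values.

One may ask whether a spin-orbit force, absent from the model, could justify keeping $K=0$ alone. Suppose that it raises the $K=1$ states by $\delta$, and put $\xi_i=D_i/(D_i+\delta)$. By Eq.~(\ref{K}), the probability of an $S_4=1$ configuration is multiplied by $(1+2\xi_i^2)/3$, and its contribution to $L_q$ by $\xi_i(2-\xi_i)$. For $\delta=0$, $0.1$, $0.5$ and $1$~GeV, one finds $L^\ell/I_a=0.62$, $0.58$, $0.65$ and $0.76$. The $K=0$ value, $1.15$, is reached only as $\delta\to\infty$. Even a splitting of 1~GeV does not restore the earlier result.

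For the flavor decomposition we have $\bar g_{01}=0.2319$, $\bar g_{10}=0.2432$, $\bar g_{11}=0.2232$, $g_5=0.4987$ and $g_N=0.4068$, with $|\epsilon|\lesssim10^{-4}$. The bracket in Eq.~(\ref{iso}) is $-0.4725+0.1359$. Together with $L^\ell=0.073$, the light pairs give
\begin{equation}
L_u=0.017(2)\,,\qquad L_d=0.056(6)\,,\qquad L_u-L_d=-0.039(4)\,.
\end{equation}
The same components give $L_u-L_d=+0.015$ in Ref.~\cite{AS19}. The sign changes mainly through the term $-2\bar g_{01}$ in Eq.~(\ref{tau}). It is the interference of configuration 1 with configurations 3 and 12, which a sum over probabilities misses.

Strange pairs cannot reverse this sign. They contribute only when a quark is excited, and the $[4]_X$ states make up $2.9\%$ of their published $5.7\%$~\cite{AS19,Wang}. Their effect on $L_u-L_d$ is therefore at most $\frac23\times1.183\times(5.7-\frac45\times2.9)\%<0.03$ in magnitude.

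The antiquark polarizations follow from Eq.~(\ref{rule1}). A $\bar u$ occurs only for $I_4=1$, with probability $\frac23$, so $\Delta\bar u=-\frac29(\mathcal P_{01}-\frac13\mathcal P_{11})$. We obtain
\begin{equation}
\Delta\bar u=+0.009(1)\,,\qquad \Delta\bar d=-0.045(5)\,,\qquad \Delta\bar s\simeq-0.002\,.
\end{equation}
These are rest-frame spins at the model scale, not moments of helicity distributions.

\begin{table}[t]
\caption{The proton OAM in several approaches. The first two entries for $L_u-L_d$ refer to light pairs. The $K=1$ entry is inferred from $2L_q=1-\Delta\Sigma$. The lattice values are in the $\overline{\rm MS}$ scheme at 2~GeV, and the last one is the difference of the central values.}
\label{comp}
\begin{ruledtabular}
\begin{tabular}{lccc}
Approach & $L_q$ & $L_q/I_a$ & $L_u-L_d$\\
\hline
E$\chi$CQM, both couplings [present work] & 0.077(8) & 0.65 & $-0.039(4)$\\
E$\chi$CQM, $K=0$~\cite{AS19} & 0.158(14) & 1.34 & $+0.015$\\
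E$\chi$CQM, $K=1$~\cite{Wang} & 0.268 & 2.27 & --\\
Unquenched quark model~\cite{Bijker,Nocera} & 0.162 & 1 & --\\
Pion cloud~\cite{Garvey} & 0.147(27) & 1 & --\\
Lattice QCD~\cite{ETMC} & 0.108(37)(24) & -- & $-0.405$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{comp} collects the results of the various approaches. In meson-cloud models the antiquark spin is tied to that of a quark inside a meson, so condition (A) fails. A pion cloud, for example, has $\Delta\bar f=0$ but $L_q\neq0$. The agreement between Ref.~\cite{AS19} and those models was thus accidental. The interactions used in Refs.~\cite{Miesch,He} also lie outside our conditions. By Eq.~(\ref{rule1}), any nonzero $L_q+2\sum_f\Delta\bar f$ in a wave function of the form~(\ref{wf}) must come from a different vertex or from forces that violate (A).

The lattice total is compatible with Eq.~(\ref{result}), but is not precise enough to distinguish it from $0.158$. The lattice value of $L_u-L_d$ has the sign found here and is ten times larger. Both comparisons are qualitative, because the lattice operators include gluonic and relativistic effects and refer to a higher scale.

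The complete calculation also exposes a weakness of the model. Fitting $I_a$ now requires a five-quark probability of $(76\pm8)\%$, about twice the earlier value. At this level, components with several pairs cannot be assumed small, and Eq.~(\ref{result}) is the prediction of the model as it is defined. Equation~(\ref{all2}) shows that the coefficient $\frac23$ survives any number of pairs when pseudospin is conserved. We have not proved this for a spin-independent antiquark potential.

\section{Summary and Conclusions}
\label{sumcon}

The $^3P_0$ vertex couples the orbital momentum and the antiquark spin to $j=\frac12$. Under condition (A), this makes the OAM of each five-quark component exactly $-2$ times its antiquark polarization. Spin--isospin exchange symmetry then gives $L^\ell=\frac23I_a$, and Eq.~(\ref{master}) gives the exact corrections when that symmetry is broken. With pseudospin symmetry, both rules hold in the full Fock space.

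In the E$\chi$CQM, these results remove the ambiguity between the $K=0$ and $K=1$ couplings and replace the numerical relation $L_q\simeq\frac43I_a$. The model yields $L_q=0.077\pm0.008$ and a negative $L_u-L_d$.

Compact $^3P_0$ pairs with quark--quark hyperfine forces therefore put about $15\%$ of the proton spin into orbital motion, half of the earlier estimate. Within a three- plus five-quark description, a substantially larger share at the measured $I_a$ requires a different vertex, a force that violates (A), such as the one that binds the pion, or a much stronger breaking of spin--isospin or flavor symmetry than the model contains.

\end{document}
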